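\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,times,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\slt}{{\mathfrak{sl}_{2}}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\pp}[1]{(\!( #1 )\!)}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gdim}{gdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the categorification of Verma modules}
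\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Naisse--Vaz categorification theorem for the
universal Verma module of quantum $\slt$, and show that it holds for ordinary
Grothendieck groups.
\end{abstract}

\maketitle
{\hypersetup{hidelinks}\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Chuang and Rouquier~\cite{CR}, and Frenkel, Khovanov and Stroppel~\cite{FKS},
categorified the finite-dimensional irreducible representations of $\slt$ and of its
quantum group by means of cohomology rings of Grassmannians. Lauda~\cite{L} developed
this into an action of categorified quantum $\slt$. Naisse and Vaz~\cite{NV1} reached
Verma modules by passing to Grassmannians in $\bC^\infty$ and tensoring each cohomology
ring with its Koszul dual.

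\medskip

The proof in~\cite{NV1} has two substantial ingredients. One is an exact sequence of
functors lifting the commutator relation, built from explicit units, counits and
nilHecke operators~\cite[\S4]{NV1}. The other is a theory of topological Grothendieck
groups, based on infinite versions of the Krull--Schmidt and Jordan--H\"older
theorems~\cite[\S5]{NV1}. The later treatments~\cite{NV2,NV3} follow the same plan.
They work with diagrammatic algebras and their basis theorems, and~\cite{NV3} uses
Naisse's asymptotic Grothendieck groups~\cite{N}, which extend the completions of Achar
and Stroppel~\cite{AS}. On the geometric side, Rouquier~\cite{R} has given a
categorification by coherent sheaves on spaces of quasi-maps, and Maksimau and
Stroppel~\cite{MS} have realized the diagrammatic algebras in Borel--Moore homology.

\medskip

Here we prove the main theorem of~\cite{NV1}, for the original categories and functors,
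with neither ingredient. The argument needs only division of polynomials and linear
algebra, and it assumes no result from the papers above.

\subsection{Sketch of the proof}

\subsubsection{The statement}

The $k$th weight space is categorified by supermodules over
\[
\Omega_k=\bQ[x_1,\dots,x_k]\otimes{\textstyle\bigwedge}(s_1,\dots,s_k).
\]
Up to shifts there is one indecomposable projective, $\Omega_k$, and one simple,
$S_k=\bQ$. The functors $\F$ and $\E$ are given by tensoring with a superring
$\Omega_{k,k+1}$ that contains $\Omega_k$ and $\Omega_{k+1}$. Three categories of
supermodules lead to three Grothendieck groups. With
$A=\bQ\llbracket q\rrbracket[q^{-1},\lambda^{\pm1}]$, the result
of~\cite[Theorem~6.12]{NV1} is the following (see Remark~\ref{rem:conv} for the
conventions).

\begin{thma}
At $\pi=-1$, the functors $\F$, $\E$ and $\K$ make $K_0(\cM)$, $G_0(\cM)$ and
$\widehat G_0(\cM)$ into representations of quantum $\slt$, and
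\[
K_0(\cM)\cong M_A(\lambda q^{-1}),\qquad
G_0(\cM)\cong M_A^*(\lambda q^{-1}),\qquad
\widehat G_0(\cM)\cong M(\lambda q^{-1}).
\]
The classes $[\Omega_k]$ correspond to the canonical basis and the classes $[S_k]$ to
the dual canonical basis.
\end{thma}

\subsubsection{Grothendieck groups}

The supermodules have infinite length in general, which is why infinite composition
series enter~\cite{NV1}. They can be avoided. Tensoring with a graded vector space is
exact, so the \emph{ordinary} Grothendieck group is already a module over a ring of
Laurent series, where $1-q^{2i}$ is invertible. For every supermodule $X$ we have
\[
(1-q^{2i})[X]=[X/x_iX]-q^{2i}[\ker x_i],\qquad\qquad [X]=[X/s_iX]+[s_iX].
\]
These two identities remove the $2k$ generators one at a time, and give
$[X]=\gdim(X)[S_k]$. Consequently the topological Grothendieck groups are equal to the
ordinary ones, and the theorem holds for both.

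\subsubsection{The $\slt$-action}

At $\pi=-1$ the graded dimension of $\Omega_k$ is the Shapovalov norm of the $k$th
canonical basis vector. Hence one linear map matches projectives with the canonical
basis and simples with the dual basis. It intertwines $\F$ and $\E$ with $F$ and $E$
because $\Omega_{k,k+1}$ is free of the right ranks over $\Omega_{k+1}$ and $\Omega_k$.
The relations of quantum $\slt$ are then inherited from the Verma module.

\subsubsection{The commutator sequence}

The proof of the theorem ends in \S\ref{sec:cat}. The exact sequence of functors is
valuable in its own right, so in \S\ref{sec:ses} we derive it too. We show that $\E\F$
is given by a ring with one relation, $(b-a)p(b)=0$, and read off the sequence from the
two factors.

\subsection{Sources of the ideas}

The construction is due to Naisse and Vaz. The freeness of $\Omega_{k,k+1}$ and the
action on projectives also appear in~\cite{NV1}, and we reprove them. Comparing the
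kernel and cokernel of a variable is the classical proof of the Hilbert--Serre
theorem~\cite[Theorem~11.1]{AM}, and Proposition~\ref{prop:K0} is the usual graded
Nakayama argument. The closest precedent we know for Proposition~\ref{prop:G0} is due
to Gallup~\cite{G}. Using free resolutions, he identifies the ordinary Grothendieck
group of suitable locally finite modules with a ring of Laurent series, over graded
commutative domains whose maximal ideal is generated by a regular sequence. These
hypotheses exclude $\Omega_k$ for $k\geq1$. Finally, \S\ref{sec:ses} is an algebraic
form of a familiar geometric method, in which a composite of correspondences is split
into a diagonal and a residual component; see~\cite{Nak,CKL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum $\slt$ and its Verma module}\label{sec:sl2}

\subsection{Formal Laurent series}

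For $N\geq0$ let $\Gamma_N=\bN_0(1,0)+\bN_0(-N,1)\subset\bZ^2$, so that
$\Gamma_N\subset\Gamma_{N+1}$. A subset of $\bZ^2$ is \emph{cone bounded} if it lies in
a translate of some $\Gamma_N$. We order $\bZ^2$ lexicographically, comparing second
coordinates first. This is the order $0\prec q\prec\lambda$ of~\cite{NV1}. Any finitely
many positive vectors lie in one $\Gamma_N$, so our cone bounded sets are the ones used
there.

The integral series $\sum c_{ij}q^i\lambda^j$ with cone bounded support form the ring
\[
\widehat R=\bZ\pp{q,\lambda}
=\bigcup_{N\geq0}\bZ\llbracket q,q^{-N}\lambda\rrbracket[q^{-1},\lambda^{-1}],
\]
and those of bounded $\lambda$-degree form the subring
$R=\bZ\llbracket q\rrbracket[q^{-1},\lambda^{\pm1}]$. With rational coefficients we
obtain $\bQ\pp{q,\lambda}$ and $A$, which both contain $\bQ(q)$. For $i\geq1$,
geometric series invert $1-q^{2i}$ in $R$ and $1-\lambda^2q^{-2i}$ in $\widehat R$. We
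put $R_\pi=R[\pi]/(\pi^2-1)$ and $\widehat R_\pi=\widehat R[\pi]/(\pi^2-1)$.

\subsection{The Verma module}

The $\bQ(q)$-algebra $U_q(\slt)$ is generated by $E$, $F$ and $K^{\pm1}$, with
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}}.
\]
Write $[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}}$ and
$[\lambda,n]=\frac{\lambda q^n-\lambda^{-1}q^{-n}}{q-q^{-1}}$. We use these in the form
\begin{equation}\label{eq:qnumbers}
[k+1]_q=q^{-k}\,\frac{1-q^{2k+2}}{1-q^2},\qquad\quad
[\lambda,-k-1]=\lambda^{-1}q^{k+2}\,\frac{1-\lambda^2q^{-2k-2}}{1-q^2}.
\end{equation}
The universal Verma module $M(\lambda q^{-1})$ has a \emph{canonical basis}
$m_0,m_1,\dots$ over $\bQ\pp{q,\lambda}$, in which $Em_0=0$ and
\begin{equation}\label{eq:verma}
Km_k=\lambda q^{-2k-1}m_k,\qquad
Fm_k=[k+1]_q\,m_{k+1},\qquad
Em_{k+1}=[\lambda,-k-1]\,m_k.
\end{equation}
The idempotented form $\dot U_\lambda$ acts on it through $E$, $F$ and the projections
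onto the weight spaces.

\subsection{The dual canonical basis}

The Shapovalov form is the symmetric bilinear form on $M(\lambda q^{-1})$ with
$(m_0,m_0)=1$, for which $K$ is self-adjoint and $(Fv,v')=(v,q^{-1}KEv')$. The $m_k$
have distinct weights and are therefore orthogonal. Put $h_k=(m_k,m_k)$. Taking
$v=m_k$ and $v'=m_{k+1}$ gives
$[k+1]_q\,h_{k+1}=\lambda q^{-2k-2}[\lambda,-k-1]\,h_k$, so by~\eqref{eq:qnumbers}
\begin{equation}\label{eq:norm}
h_k=\prod_{i=1}^k\frac{1-\lambda^2q^{-2i}}{1-q^{2i}}.
\end{equation}
This is a unit of $\widehat R$, and the \emph{dual canonical basis} is
$m^k=h_k^{-1}m_k$. The $\dot U_\lambda$-modules $M_A(\lambda q^{-1})$ and
$M_A^*(\lambda q^{-1})$ are the $A$-spans of the $m_k$ and of the $m^k$, respectively.

\begin{rem}\label{rem:conv}
In~\cite[Theorem~6.12]{NV1} the Verma module is denoted $M(\lambda)$. The highest
weight meant is $\lambda q^{-1}$, as fixed in \S2.2 and Remark~6.9 of that paper, and
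we keep the shift visible. Our $m^k$ is the vector given by the closed formula
in~\cite[\S2.3]{NV1}. We understand the passage to rational coefficients as extension
of scalars from $R$ to $A$, or from $\widehat R$ to $\bQ\pp{q,\lambda}$, as the
linearity asserted in the theorem requires.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The superrings of the infinite Grassmannian}\label{sec:rings}

\subsection{Gradings}

All vector spaces are over $\bQ$ and carry a $q$-degree, a $\lambda$-degree and a
parity. Submodules are graded and maps preserve all three gradings. We write
$\brak{i,j}$ for the shift up by the bidegree $(i,j)$, and $\Pi$ for the parity shift.
The graded dimension is
\[
\gdim V=\sum_{i,j,\varepsilon}\dim(V_{i,j,\varepsilon})\,q^i\lambda^j\pi^\varepsilon .
\]
All superrings are supercommutative, and square brackets denote the free
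supercommutative extension. For instance, if $\xi$ is even and $\theta$ is odd, then
$C[\xi,\theta]=C[\xi]\oplus\theta C[\xi]$.

\subsection{The superrings $\Omega_k$ and $\Omega_{k,k+1}$}

For $k\geq0$ the superrings of~\cite[\S3]{NV1} are
\[
\Omega_k=\bQ[x_1,\dots,x_k,s_1,\dots,s_k],\qquad
\Omega_{k,k+1}=\bQ[w_1,\dots,w_k,\xi,\sigma_1,\dots,\sigma_{k+1}].
\]
Here $x_i$ and $w_i$ are even of bidegree $(2i,0)$, $\xi$ is even of bidegree $(2,0)$,
and $s_i$ and $\sigma_i$ are odd of bidegree $(-2i,2)$. With $w_0=1$ and $w_{k+1}=0$,
they are related by the homomorphisms
\begin{align*}
\phi&\colon\Omega_k\to\Omega_{k,k+1}, & x_i&\mapsto w_i,
 & s_i&\mapsto\sigma_i+\xi\sigma_{i+1},\\
\psi&\colon\Omega_{k+1}\to\Omega_{k,k+1}, & x_i&\mapsto w_i+\xi w_{i-1},
 & s_i&\mapsto\sigma_i .
\end{align*}
Collect the even generators in the monic polynomials
\[
p_k(t)=t^k-x_1t^{k-1}+\dots+(-1)^kx_k,\qquad
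w(t)=t^k-w_1t^{k-1}+\dots+(-1)^kw_k .
\]
Then $\phi(p_k)=w$ and $\psi(p_{k+1})=(t-\xi)w$.

\begin{lem}\label{lem:free}
The maps $\phi$ and $\psi$ extend to isomorphisms
\[
\text{\emph{(a)}}\quad\Omega_k[\xi,\theta]\cong\Omega_{k,k+1},\ \
\theta\mapsto\sigma_{k+1},\qquad\qquad
\text{\emph{(b)}}\quad\Omega_{k+1}[\xi]/(p_{k+1}(\xi))\cong\Omega_{k,k+1}.
\]
Thus, on either side, $\Omega_{k,k+1}$ has basis $\{\xi^i,\xi^i\theta\}_{i\geq0}$ over
$\Omega_k$ and basis $1,\xi,\dots,\xi^k$ over $\Omega_{k+1}$.
\end{lem}

\begin{proof}
The map (a) is a unitriangular change of the odd generators. The map (b) is defined
because $\xi$ is a root of $(t-\xi)w$. Over its source we have
$p_{k+1}=(t-\xi)\widetilde w$ for a unique monic polynomial $\widetilde w$. The inverse
of (b) sends the coefficients of $w$ to those of $\widetilde w$, $\xi$ to $\xi$, and
$\sigma_i$ to $s_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
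\section{Grothendieck groups}\label{sec:groth}

\subsection{Categories of supermodules}

We use the three categories $\cP_k\subset\cM_k^\lambda\subset\cM_k$
of~\cite[\S6.1]{NV1}. The objects of $\cM_k$ are the left $\Omega_k$-supermodules that
are finite-dimensional in each degree and have cone bounded support. Those of bounded
$\lambda$-degree form $\cM_k^\lambda$, and the projective ones among the latter form
$\cP_k$. Both $\cM_k$ and $\cM_k^\lambda$ are closed under subquotients. Let
$I\subset\Omega_k$ be the ideal generated by the $x_i$ and $s_i$, and put
$S_k=\Omega_k/I$.

\begin{defn}
We denote by $\widehat G_0(\cM_k)$ and $G_0(\cM_k)$ the ordinary Grothendieck groups of
the abelian categories $\cM_k$ and $\cM_k^\lambda$, and by $K_0(\cM_k)$ the ordinary
split Grothendieck group of $\cP_k$.
\end{defn}

The objects of $\cM_0$ are graded vector spaces. They are classified by $\gdim$, and
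every element of $\widehat R_\pi$ with nonnegative coefficients occurs. Hence
$\widehat G_0(\cM_0)=\widehat R_\pi$ and $G_0(\cM_0)=R_\pi$, with the product induced
by $\otimes=\otimes_\bQ$. The functor $\otimes\colon\cM_k\times\cM_0\to\cM_k$ is exact
in each variable, so the rule
\begin{equation}\label{eq:scalars}
\gdim(V)\cdot[X]=[X\otimes V]
\end{equation}
makes $\widehat G_0(\cM_k)$ an $\widehat R_\pi$-module. Taking $V$ in $\cM_0^\lambda$,
it likewise makes $G_0(\cM_k)$ and $K_0(\cM_k)$ into $R_\pi$-modules.

\subsection{The groups $G_0$ and $\widehat G_0$}

\begin{prop}\label{prop:G0}
The class $[S_k]$ is a basis of $G_0(\cM_k)$ over $R_\pi$ and of $\widehat G_0(\cM_k)$
over $\widehat R_\pi$. In both groups $[X]=\gdim(X)[S_k]$ for every object $X$.
\end{prop}

\begin{proof}
The map $[X]\mapsto\gdim X$ is linear and sends $[S_k]$ to $1$. It therefore suffices
to show that $[S_k]$ is a generator.

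Let $y$ be one of the $2k$ generators of $\Omega_k$. By supercommutativity, $yX$ and
$X^y=\{v\in X\mid yv=0\}$ are submodules of $X$. If $y=x_i$, the exact sequence
\[
0\to X^y\brak{2i,0}\to X\brak{2i,0}\xrightarrow{\ y\ }X\to X/yX\to0
\]
gives $[X]=(1-q^{2i})^{-1}\bigl([X/yX]-q^{2i}[X^y]\bigr)$. If $y=s_i$, then $y^2=0$ and
$[X]=[X/yX]+[yX]$. In each case $[X]$ is an $R$-linear combination of the classes of
two subquotients of $X$ annihilated by $y$.

Apply this to the generators in turn. A generator that annihilates a supermodule also
annihilates its subquotients. After $2k$ rounds, $[X]$ is thus a finite $R$-linear
combination of classes of objects annihilated by $I$. Such an object is
$S_k\otimes V$ for a graded vector space $V$, and its class is $\gdim(V)[S_k]$
by~\eqref{eq:scalars}.
\end{proof}

\subsection{The split Grothendieck group $K_0$}

\begin{prop}\label{prop:K0}
Every $P\in\cP_k$ is isomorphic to $\Omega_k\otimes(P/IP)$, and $[\Omega_k]$ is a basis
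of $K_0(\cM_k)$ over $R_\pi$.
\end{prop}

\begin{proof}
A nonempty cone bounded set has a least element, and $I$ lives in positive bidegrees.
Hence
\begin{equation}\label{eq:nakayama}
IX\neq X\qquad\text{for every nonzero }X\in\cM_k .
\end{equation}
Choose a graded complement $V$ of $IP$ in $P$. The action map
$f\colon\Omega_k\otimes V\to P$ is an isomorphism modulo $I$, so its cokernel is zero
by~\eqref{eq:nakayama}. As $P$ is projective, $f$ splits. Then $\ker f$ vanishes modulo
$I$, and is zero as well. Thus $[\Omega_k]$ generates $K_0(\cM_k)$. It is a basis
because the linear map $[P]\mapsto\gdim(P/IP)$ sends it to $1$.
\end{proof}

\subsection{Comparison with the topological groups}

The topological Grothendieck groups of~\cite[\S5]{NV1} are by definition the quotients
of the ordinary ones by the kernel of a multiplicity map. For $K_0$ this map counts the
summands in a decomposition into indecomposables. For $G_0$ and $\widehat G_0$ it
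counts the factors in a composition series. Such a series is a finite concatenation of
descending or ascending sequences of submodules with simple or zero successive
quotients, the far end of each sequence being its intersection or its union.

\begin{cor}\label{cor:top}
For $\cP_k$, $\cM_k^\lambda$ and $\cM_k$ the multiplicity maps are well defined and
injective. Hence the topological and the ordinary Grothendieck groups coincide.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:K0}, every $P\in\cP_k$ is a direct sum of shifts of
$\Omega_k$, and these are the indecomposables. Reducing any such decomposition modulo
$I$ shows that its multiplicities are given by $\gdim(P/IP)$.

By~\eqref{eq:nakayama} the simple objects are the shifts of $S_k$. Given $X$, choose
$N\geq k$ such that a translate of $\Gamma_N$ contains its support. The function
$\ell(i,j)=i+(N+1)j$ equals $1$ on both generators of $\Gamma_N$, and is positive on
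the support of $I$. We can therefore list a homogeneous basis $v_0,v_1,\dots$ of $X$ by
nondecreasing $\ell$, and the spans of the tails $v_n,v_{n+1},\dots$ form a composition
series. In a fixed degree, any composition series restricts to a complete flag of a
finite-dimensional space, with one jump for each factor of that degree. So its
multiplicities are given by $\gdim X$.

The multiplicity maps are thus the isomorphisms of Propositions~\ref{prop:K0}
and~\ref{prop:G0}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categorification of the Verma module}\label{sec:cat}

\subsection{The functors}

Let $\Omega_k$ and $\Omega_{k+1}$ act on $\Omega_{k,k+1}$ through $\phi$ and $\psi$.
For an $\Omega_k$-supermodule $X$ and an $\Omega_{k+1}$-supermodule $Y$, the functors
of~\cite[\S6.2]{NV1} are
\begin{gather*}
\F_kX=\Omega_{k,k+1}\otimes_{\Omega_k}X\brak{-k,0},\qquad\quad
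\E_kY=\Omega_{k,k+1}\otimes_{\Omega_{k+1}}Y\brak{k+2,-1},\\
\K_kX=X\brak{-2k-1,1}.
\end{gather*}
Here $\F_kX$ is regarded as an $\Omega_{k+1}$-supermodule and $\E_kY$ as an
$\Omega_k$-supermodule. Summing over $k$ gives $\F$, $\E$ and $\K$, with $\E$ equal to
zero on $\cM_0$.

\begin{prop}\label{prop:functors}
The functors $\F_k$ and $\E_k$ are exact, preserve each of the three families of
categories, and induce linear maps of their Grothendieck groups. At $\pi=-1$,
\[
[\F_k\Omega_k]=[k+1]_q\,[\Omega_{k+1}],\qquad\quad
[\E_k\Omega_{k+1}]=[\lambda,-k-1]\,[\Omega_k].
\]
\end{prop}

\begin{proof}
Let $U=\bQ[\xi,\theta]$ and let $W$ be the span of $1,\xi,\dots,\xi^k$. Both lie in
$\cM_0^\lambda$, and
\[
\gdim U=\frac{1+\pi\lambda^2q^{-2k-2}}{1-q^2},\qquad\quad
\gdim W=\frac{1-q^{2k+2}}{1-q^2}.
\]
Lemma~\ref{lem:free} gives natural isomorphisms of graded vector spaces
$\F_kX\cong U\otimes X\brak{-k,0}$ and $\E_kY\cong W\otimes Y\brak{k+2,-1}$. So the
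functors are exact and preserve the finiteness and boundedness conditions. The same
lemma gives isomorphisms of supermodules
\[
\F_k\Omega_k\cong\Omega_{k+1}\otimes W\brak{-k,0},\qquad\quad
\E_k\Omega_{k+1}\cong\Omega_k\otimes U\brak{k+2,-1},
\]
and the two formulas follow from~\eqref{eq:qnumbers}. Finally, both functors commute
with $-\otimes V$. Hence they preserve projectives, by Proposition~\ref{prop:K0}, and
the induced maps are linear, by~\eqref{eq:scalars}.
\end{proof}

\subsection{The categorification theorem}

Put $\cM=\bigoplus_{k\geq0}\cM_k$. Extending scalars along $\pi\mapsto-1$, define
\begin{gather*}
K_0(\cM)=\bigoplus_{k\geq0}K_0(\cM_k)\otimes_{R_\pi}A,\qquad\quad
G_0(\cM)=\bigoplus_{k\geq0}G_0(\cM_k)\otimes_{R_\pi}A,\\
\widehat G_0(\cM)=\bigoplus_{k\geq0}\widehat G_0(\cM_k)
\otimes_{\widehat R_\pi}\bQ\pp{q,\lambda}.
\end{gather*}
By Corollary~\ref{cor:top}, starting from the topological groups gives the same three
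modules.

\begin{thm}\label{thm:main}
The functors $\F$, $\E$ and $\K$ make $K_0(\cM)$, $G_0(\cM)$ and $\widehat G_0(\cM)$
into representations of quantum $\slt$. There are $A$-linear isomorphisms of
$\dot U_\lambda$-modules
\[
K_0(\cM)\cong M_A(\lambda q^{-1}),\qquad\quad G_0(\cM)\cong M_A^*(\lambda q^{-1}),
\]
and a $\bQ\pp{q,\lambda}$-linear isomorphism of $U_q(\slt)$-modules
\[
\widehat G_0(\cM)\cong M(\lambda q^{-1}).
\]
All three send $[\Omega_k]$ to $m_k$, and the last two send $[S_k]$ to $m^k$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:G0} there is a linear isomorphism
\[
\Phi\colon\widehat G_0(\cM)\to M(\lambda q^{-1}),\qquad [S_k]\mapsto m^k .
\]
Counting monomials gives
$\gdim\Omega_k=\prod_{i=1}^k(1+\pi\lambda^2q^{-2i})/(1-q^{2i})$, which at $\pi=-1$ is
the norm $h_k$ in~\eqref{eq:norm}. Hence $\Phi[\Omega_k]=h_km^k=m_k$, and the
$[\Omega_k]$ form a second basis of $\widehat G_0(\cM)$. On this basis,
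Proposition~\ref{prop:functors} and the definition of $\K$ reproduce the
formulas~\eqref{eq:verma}. So $\Phi$ intertwines $[\F]$, $[\E]$, $[\K]$ with $F$, $E$,
$K$. In particular these operators satisfy the relations of $U_q(\slt)$, and $\Phi$ is
an isomorphism of representations. It also matches the projection onto the $k$th
summand with the projection onto the weight $\lambda q^{-2k-1}$.

The inclusions of categories induce $A$-linear maps from $K_0(\cM)$ and $G_0(\cM)$ to
$\widehat G_0(\cM)$, which commute with the functors and with these projections. By
Propositions~\ref{prop:K0} and~\ref{prop:G0}, the sources have $A$-bases
$\{[\Omega_k]\}$ and $\{[S_k]\}$. Composing with $\Phi$ sends these to the $A$-bases
$\{m_k\}$ of $M_A(\lambda q^{-1})$ and $\{m^k\}$ of $M_A^*(\lambda q^{-1})$. This gives
the other two isomorphisms.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
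\section{The commutator sequence}\label{sec:ses}

This section depends only on \S\ref{sec:rings}. It gives a new proof
of~\cite[Corollary~4.23 and Proposition~6.5]{NV1}.

\subsection{The superbimodules}

Fix $k\geq0$ and put
\[
D=\Omega_{k,k+1},\qquad B=D\otimes_{\Omega_{k+1}}D,\qquad
C=\Omega_{k-1,k},\qquad B'=C\otimes_{\Omega_{k-1}}C,
\]
with $B'=0$ if $k=0$. With the sign rule, $B$ and $B'$ are supercommutative rings. Each
is an $(\Omega_k,\Omega_k)$-superbimodule through two ring homomorphisms from
$\Omega_k$, one into each tensor factor, which we call the left and right structure
maps.

Let $\Omega_k$ act on both sides of $D=\Omega_k[\xi,\theta]$ through $\phi$.
Multiplication $\mu\colon B\to D$ is then a surjective superbimodule map. The subspace
$L=\bigoplus_{0\leq i<k}\Omega_k\xi^i$ is a sub-superbimodule of $D$, and
\begin{equation}\label{eq:coker}
B/\mu^{-1}(L)\cong D/L\cong\theta\,\Omega_k[\xi]\oplus\xi^k\Omega_k[\xi]
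\cong\Pi\Omega_k[\xi]\brak{-2k-2,2}\oplus\Omega_k[\xi]\brak{2k,0}.
\end{equation}

We record a ring homomorphism out of $\Omega_n$ as a pair, consisting of the images of
$p_n$ and of $s=(s_1,\dots,s_n)$. For an even element $a$ and a sequence
$y=(y_1,\dots,y_{n+1})$, put $T_ay=(y_i+ay_{i+1})_{1\leq i\leq n}$. In this notation
\[
\phi=(w;\,T_\xi\sigma),\qquad \psi=((t-\xi)w;\,\sigma),\qquad T_aT_b=T_bT_a .
\]

\begin{prop}\label{prop:kernel}
The superbimodules $\mu^{-1}(L)$ and $B'$ are isomorphic.
\end{prop}

\begin{proof}
If $k=0$, then $\psi$ and $\mu$ are isomorphisms and both sides vanish. Let $k\geq1$.
In $B$ write $a=\xi\otimes1$, $b=1\otimes\xi$ and
$\sigma_i=\sigma_i\otimes1=1\otimes\sigma_i$. Identify $\Omega_k$ with its left copy,
and put $p=p_k$ and $\theta=\sigma_{k+1}$. Lemma~\ref{lem:free}(a) for the left factor
and Lemma~\ref{lem:free}(b) for the right factor give
\[
B=\Omega_k[a,\theta,b]\big/\bigl((b-a)\,p(b)\bigr),
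\]
and $\mu$ is the quotient by $b-a$. Let $Z$ be the quotient by the other factor,
$p(b)$. Lemma~\ref{lem:free}(b) identifies $\Omega_k[b]/(p(b))$ with $C$, so
$Z=C[a,\theta]=C[b-a,\theta]$. In particular $b-a$ is not a zero divisor in $Z$. We
show that both superbimodules embed in $Z$ with image
\[
Z'=C\oplus(b-a)Z=C[a]\oplus(b-a)\theta\,C[a].
\]

\smallskip
\emph{The embedding of $\mu^{-1}(L)$.} We have
$\mu^{-1}(L)=\bigl(\bigoplus_{i<k}\Omega_kb^i\bigr)\oplus(b-a)B$. The projection
$B\to Z$ maps the first summand bijectively onto $C$, and the second onto $(b-a)Z$. It
is injective on the second summand too: if $(b-a)f$ vanishes in $Z$, then so does $f$,
whence $f\in p(b)B$ and $(b-a)f=0$.

\smallskip
\emph{The embedding of $B'$.} The structure maps of $B$ are $(p;T_a\sigma)$ and
$(p';T_b\sigma)$, where $(t-a)p=(t-b)p'$. Over $C$ we have $p=(t-b)u$ with $u$ monic.
Cancelling the monic polynomial $t-b$ gives $p'=(t-a)u$ over $Z$.

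The inclusion $\iota\colon C\to Z$ sends the generators $(w,\xi,\sigma)$ of
$C=\Omega_{k-1,k}$ to $(u,b,T_a\sigma)$. Let $\iota'\colon C\to Z$ be the ring
homomorphism sending them to $(u,a,T_b\sigma)$. Then
\[
\iota\phi=(u;\,T_bT_a\sigma)=\iota'\phi,\qquad
\iota\psi=(p;\,T_a\sigma),\qquad
\iota'\psi=(p';\,T_b\sigma).
\]
By the first equality, $c\otimes c'\mapsto\iota(c)\iota'(c')$ is a ring homomorphism
$j\colon B'\to Z$. By the other two it is a superbimodule map.
Lemma~\ref{lem:free}(a) shows that $B'$ is freely generated over its left factor $C$ by
$1\otimes\xi$ and $1\otimes\sigma_k$, hence also by $1\otimes\xi$ and
$1\otimes\sigma_k-\sigma_k\otimes1$. The map $j$ is the identity on $C$ and sends the
last two elements to $a$ and
\[
(\sigma_k+b\theta)-(\sigma_k+a\theta)=(b-a)\theta .
\]
So $j$ is injective with image $Z'$.
\end{proof}

\subsection{The sequence of functors}

Let $\Q_k$ be the functor of tensoring over $\Omega_k$ with
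$\Pi\Omega_k[\xi]\brak{1,0}$, and read $\F_{-1}\E_{-1}$ as zero.

\begin{cor}
For every $k\geq0$ there is an exact sequence of endofunctors of $\cM_k$,
\[
0\to\F_{k-1}\E_{k-1}\to\E_k\F_k\to
\Q_k\brak{-2k-1,1}\oplus\Pi\Q_k\brak{2k+1,-1}\to0 .
\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:kernel} gives an exact sequence of superbimodules
$0\to B'\to B\to D/L\to0$. It splits as a sequence of right $\Omega_k$-supermodules,
since $D/L$ is free, and so it stays exact after applying $-\otimes_{\Omega_k}X$. The
functors $\F_{k-1}\E_{k-1}$ and $\E_k\F_k$ are given by $B'\brak{2,-1}$ and
$B\brak{2,-1}$. Shifting~\eqref{eq:coker} by $\brak{2,-1}$ gives the third term.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
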